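\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\cM}{\mathcal M}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title{\bf\Large Existence and gyromagnetic ratio of\\ Kerr-Newman black holes with scalar hair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kerr-Newman black holes (BHs) with scalar hair were found numerically by Delgado, Herdeiro, Radu and R\'unarsson, who observed a gyromagnetic ratio $g\leqslant2$ for both ungauged and gauged hair. We prove that such BHs exist. They bifurcate from every rotating subextremal Kerr-Newman solution, for every nonzero azimuthal index and every scalar charge in an explicit, sharp interval. We then express the first order change of $g$ as the integral of the squared scalar cloud against an explicit polynomial, with no expansion in the spin or the charge. Two consequences follow. Firstly, ungauged hair gives $g<2$ near the entire existence line, with a two-sided bound on the rate at which $g$ decreases. Secondly, the bound $g\leqslant 2$ is false for gauged hair: for any nonzero charge to mass ratio of the field, every real number $g\neq2$ is the gyromagnetic ratio of a hairy BH.
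\end{abstract}

\section{Introduction}

A Kerr-Newman (KN) BH has gyromagnetic ratio $g=2$, whatever its spin and charge~\cite{Carter}. Matter outside the horizon changes this value. For a charged rotating loop around a BH, for instance, $g$ interpolates between $1$ and $2$~\cite{GT}.

A complex massive scalar field can be in equilibrium with a rotating horizon. In the linear theory it forms stationary clouds on Kerr~\cite{Hod12,SR} and on KN~\cite{Hod14,Benone,HL}. The non-linear continuations of these clouds were obtained numerically in~\cite{HR} for Kerr, and by Delgado, Herdeiro, Radu and R\'unarsson~\cite{DHRR} for KN. All the hairy solutions of~\cite{DHRR} have $g<2$, whether or not the field is gauged, and it was concluded there that scalar hair suppresses the magnetic dipole. On the rigorous side, Chodosh and Shlapentokh-Rothman~\cite{CS} constructed hairy BHs near Kerr, with no Maxwell field and for sufficiently large azimuthal index. We know of no existence proof for the charged solutions, and of no proof or refutation of the bound on $g$.

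The purpose of this paper is to settle both matters near the existence line, where the hairy BHs branch off KN. Theorem~\ref{t1} constructs the solutions. Theorem~\ref{t2} gives their magnetic moment to first order in the amount of hair. Theorem~\ref{t3} proves $g<2$ in this regime for an ungauged field, and Theorem~\ref{t4} shows that a gauged field allows arbitrary values of $g$.

Several tools come from earlier work. As in~\cite{SR,CS}, the scalar mass is treated as an eigenvalue. As in~\cite{CS}, singular operators are read as Laplacians in higher dimensions, and the linearized field equations are inverted using the structure behind the uniqueness theorems~\cite{Robinson,Mazur,Weinstein}. The magnetic moment is found by pairing the hairy solution with the weakly magnetized KN solution~\cite{Harrison,EW,GMP}, whose test field limit is Wald's~\cite{Wald}. The role of this solution in defining the magnetic moment of a bald BH is discussed in~\cite{GPP}.

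Section~\ref{s2} introduces the model, the boundary conditions and the physical quantities. The solutions are constructed in Section~\ref{s3}, and their gyromagnetic ratio is studied in Section~\ref{s4}. Section~\ref{s5} contains some remarks.

\section{The model}\label{s2}

\subsection{Action, equations of motion and ansatz}

In geometric units the action is
\begin{equation}\label{action}
\mathcal S=\frac1{4\pi}\int d^4x\sqrt{-\mathbf g}\left[\frac R4-\frac14F_{ab}F^{ab}-|(\partial-iqA)\Psi|^2-\mu^2|\Psi|^2\right].
\end{equation}
Here $q$ is the coupling $q_E$ of~\cite{DHRR}, and our $A$ has the opposite sign to theirs. Up to a change of length unit, the theory depends only on $q/\mu$. We take
\begin{equation}\label{ansatz}
\begin{gathered}
\mathbf g=-\frac{\alpha^2}{X}dt^2+X(d\varphi-Wdt)^2+\frac{e^{2k}}X(ds^2+d\theta^2),\\
A=-Vdt+\psi\,(d\varphi-Wdt),\qquad \Psi=\phi\, e^{i(m\varphi-wt)},
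\end{gathered}
\end{equation}
with real functions of $s\geqslant0$ and $0\leqslant\theta\leqslant\pi$. By charge conjugation we may assume that the nonzero integer $m$ is positive.

Below, $\nabla$ is the flat gradient in $(s,\theta)$, $v^\perp=(v_\theta,-v_s)$ and $S=\sin^2\theta$. Define
\begin{gather*}
E=\nabla V+\psi\nabla W,\qquad D=\frac X\alpha E,\qquad H=\frac\alpha X\nabla\psi,\qquad G=\frac{X^2}\alpha\nabla W,\qquad P=G+4\psi D,\\
p=m-q\psi,\qquad \varpi=w-mW-qV,\qquad n=\frac{e^{2k}\varpi\phi^2}{\alpha},\qquad
U=e^{2k}\Big(\frac{\mu^2}X+\frac{p^2}{X^2}-\frac{\varpi^2}{\alpha^2}\Big).
\end{gather*}
Up to a divergence, $16\pi$ times the Lagrangian density is
\begin{equation}\label{L}
\mathcal L=2\nabla\alpha\cdot\nabla k-\frac{\alpha|\nabla X|^2}{2X^2}+\frac12G\cdot\nabla W-2H\cdot\nabla\psi+2D\cdot E-4\alpha\big(|\nabla\phi|^2+U\phi^2\big).
\end{equation}
Its Euler-Lagrange equations are
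\begin{align}
\nabla^2\alpha&=-4\alpha U\phi^2,\label{ea}\\
\nabla\cdot(\alpha\nabla\log X)&=-G\cdot\nabla W-2H\cdot\nabla\psi-2D\cdot E-4\alpha e^{2k}\Big(\frac{\mu^2}X+\frac{2p^2}{X^2}\Big)\phi^2,\label{eX}\\
\nabla\cdot H&=-D\cdot\nabla W-2q\alpha e^{2k}p\,\phi^2/X^2,\label{eH}\\
\nabla\cdot D&=-2qn,\qquad \nabla\cdot P=-8mn,\label{eD}\\
\nabla\cdot(\alpha\nabla\phi)&=\alpha U\phi,\label{ef}
\end{align}
together with the case $\lambda=0$ of
\begin{equation}\label{ek}
-\frac12\frac{\delta\mathcal L}{\delta\alpha}\equiv\nabla^2k+\frac{|\nabla X|^2}{4X^2}+\frac{G\cdot\nabla W}{4\alpha}+\frac{H\cdot\nabla\psi+D\cdot E+4\varpi n}\alpha+2|\nabla\phi|^2+2U\phi^2=\lambda .
\end{equation}

Write the Einstein equations as $\cE_{ab}\equiv R_{ab}-\frac12R\,\mathbf g_{ab}-2T_{ab}=0$. The components mixing $(t,\varphi)$ with $(s,\theta)$ vanish identically for~\eqref{ansatz}, as do the $(s,\theta)$ components of Maxwell's equations. The only equation not listed so far is the trace-free part of $\cE_{ab}$ in the $(s,\theta)$ plane. With $z=s+i\theta$ and $\partial=\partial_z$, it is the constraint $\tau=0$, where
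\begin{equation}\label{tau}
\tau\equiv\alpha\cE_{zz}=-\partial^2\alpha+2\partial\alpha\,\partial k-\frac{\alpha(\partial X)^2}{2X^2}+\frac{X^2(\partial W)^2}{2\alpha}-\frac{2\alpha(\partial\psi)^2}X+\frac{2X(\partial V+\psi\partial W)^2}\alpha-4\alpha(\partial\phi)^2 .
\end{equation}

The letters $M,a,Q$ will always refer to a KN \emph{seed}, with $a>0$ and $\sigma=\sqrt{M^2-a^2-Q^2}>0$. Set
\begin{gather*}
r=M+\sigma\cosh s,\qquad r_\pm=M\pm\sigma,\qquad \Delta=(r-r_+)(r-r_-),\qquad \rho=\sigma\sinh s\sin\theta,\\
\Sigma=r^2+a^2\cos^2\theta,\qquad \Xi=(r^2+a^2)^2-a^2\Delta S .
\end{gather*}
The seed is
\begin{equation}\label{KN}
\alpha=\rho,\quad X=\frac{\Xi S}\Sigma,\quad e^{2k}=\Xi S,\quad W=\frac{a(r^2+a^2-\Delta)}\Xi,\quad V=\frac{Qr(r^2+a^2)}\Xi,\quad \psi=\frac{QarS}\Sigma .
\end{equation}

\subsection{Boundary conditions}

Call a function \emph{regular} if it is even in $s$, and even and $\pi$-periodic in $\theta$. The boundary conditions are built in by writing
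\begin{equation}\label{unk}
\begin{gathered}
\alpha=\rho e^b,\qquad X=\frac{\Xi S}\Sigma e^u,\qquad e^{2k}=\Xi S\,e^{2u+2y},\qquad \psi=S\hat\psi,\qquad \phi=\sqrt\epsilon\,\sin^m\!\theta\,f,\\
V=\Phi_H\zeta+\hat V\tanh^2\!s,\qquad W=\Omega_H\zeta+\hat W\tanh^2\!s .
\end{gathered}
\end{equation}
Here $\zeta(s)$ is a fixed even cutoff function, equal to $1$ near the horizon $s=0$. The unknowns $b,u,\hat\psi,\hat V,\hat W,y,f$ are regular and vanish at infinity. We impose the absence of conical singularities and the synchronization condition,
\begin{equation}\label{sync}
y|_{\theta=0}=0,\qquad w=m\Omega_H+q\Phi_H .
\end{equation}
For the seed, $\Omega_H=a/(r_+^2+a^2)$ and $\Phi_H=Qr_+/(r_+^2+a^2)$.

\subsection{Physical quantities}

The total mass $\cM$, angular momentum $\cJ$, electric charge $\cQ$ and magnetic moment $\mu_M$ are read from
\begin{equation}\label{asym}
b\simeq0,\qquad u\simeq\frac{2(\cM-M)}r,\qquad \hat\psi\simeq\frac{\mu_M}r,\qquad V\simeq\frac{\cQ}r,\qquad r^2W\simeq\frac{2\cJ}{r}.
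\end{equation}
We shall prove these expansions with errors $O(r^{-3/2})$, which may be differentiated twice in $(s,\theta)$. The gyromagnetic ratio is
\begin{equation}\label{gdef}
g=\frac{2\cM\mu_M}{\cQ\cJ}=2+\frac{2(\cM\mu_M-\cQ\cJ)}{\cQ\cJ}.
\end{equation}
The horizon charge, the horizon angular momentum (including its electromagnetic part) and the Noether charge are
\begin{equation}\label{flux}
Q_H=-\frac12\int_0^\pi D_s|_{s=0}\,d\theta,\qquad J_H=-\frac18\int_0^\pi P_s|_{s=0}\,d\theta,\qquad N=\int n\,ds\,d\theta .
\end{equation}
Integrating~\eqref{eD} gives
\begin{equation}\label{split}
\cQ=Q_H+qN,\qquad \cJ=J_H+mN .
\end{equation}

\section{Construction of the solutions}\label{s3}

By a \emph{cloud} we mean a nonzero, exponentially decaying solution $\phi=\sin^m\!\theta f$ of~\eqref{ef} on the seed, with $f$ smooth and regular, $w$ given by~\eqref{sync} and $\mu>|w|$.

\begin{theorem}\label{t1}
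Fix a seed $(M,a,Q)$, an integer $m\geqslant1$ and $q\in\mathbb R$. A cloud exists for some $\mu$ if and only if
\begin{equation}\label{cond}
-\frac{ma}{r_+}<qQ<\frac{mMa}{Mr_+-Q^2}.
\end{equation}
In that case there is a nodeless cloud $\phi_0$, with mass $\mu_0$, and a family of exact solutions of the field equations of~\eqref{action} bifurcates from it. More precisely:
\begin{enumerate}
\item[(i)] The unknowns in~\eqref{unk}, the scalar mass $\mu$ and the quantities $\cM,\cJ,\cQ,\mu_M,N$ are smooth functions of $(\epsilon,J_H,Q_H,q)$, for small $\epsilon\geqslant0$ and $(J_H,Q_H,q)$ near the seed values.
\item[(ii)] For $\epsilon=0$ the solutions are KN. At the seed, $\mu=\mu_0$ and $\sin^m\!\theta f=\phi_0$.
\item[(iii)] For $\epsilon>0$ they are smooth, asymptotically flat BHs, with a smooth non-degenerate bifurcate horizon and a nonzero, exponentially decaying scalar field.
\end{enumerate}
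\end{theorem}

Condition~\eqref{cond} holds whenever $qQ=0$. Its endpoints are the points at which Huang and Liu~\cite{HL} found numerically that the existence lines of the linear problem end. The proof occupies the rest of this section.

\subsection{The scalar cloud}

On the seed,
\begin{equation}\label{U0}
U=\mu^2\Sigma+\frac{L^2}S-\frac{K^2}\Delta,\qquad \Sigma p=(r^2+a^2)L+aSK,\qquad \Xi\varpi=(r^2+a^2)K+a\Delta L,
\end{equation}
where
\[
L=m-awS,\qquad K=(r^2+a^2)w-am-qQr=(r-r_+)\big[w(r+r_+)-qQ\big].
\]
Condition~\eqref{cond} is equivalent to $w(Mw-qQ)>0$. At the threshold $\mu^2=w^2$,
\begin{equation}\label{Uthr}
U-m^2\cot^2\theta=w^2r^2+(m-aw)^2-\frac{K^2}\Delta=-2w(Mw-qQ)\,r+O(1).
\end{equation}

Regard $f$ as a rotationally invariant function on $\mathbb R^2\times\mathbb S^{2m+2}$, with radius $s$ and polar angle $\theta$. Then~\eqref{ef} is a self-adjoint problem with smooth coefficients for the eigenvalue $-\mu^2$. Its potential tends to $-w^2$, so the essential spectrum begins there.

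Assume~\eqref{cond}, and take $f=h(r/R)$ with $h$ a bump function supported in $[1,2]$. By~\eqref{Uthr}, the form $\int\rho(|\nabla\phi|^2+U\phi^2)\,ds\,d\theta$ at $\mu^2=w^2$ equals $-cR^2+O(R)$ with $c>0$. Hence there is a lowest eigenvalue $-\mu_0^2<-w^2$. It is simple, and its eigenfunction $f_0$ is smooth and positive. By comparison, $f_0=O(e^{-\eta r})$ for every $\eta<\sqrt{\mu_0^2-w^2}$. With $\phi_0=\sin^m\!\theta f_0$ we define an average and fix the normalization:
\begin{equation}\label{norm}
\langle F\rangle\equiv\int F\phi_0^2\,\rho\,ds\,d\theta=\int_{r_+}^\infty\! dr\int_0^\pi\! d\theta\,\sin\theta\,F\phi_0^2,\qquad \langle\Sigma\rangle=1 .
\end{equation}

Suppose instead that~\eqref{cond} fails. If $w=0$, then $K^2/\Delta\leqslant q^2Q^2=m^2a^2/r_+^2\leqslant m^2$. If $w\ne0$, then $d\equiv r_+-qQ/w\leqslant\sigma$, $a(m-aw)=wr_+d$, and
\[
K^2/\Delta\leqslant w^2(1-2\sigma/r)(r+d)^2 .
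\]
For $d\geqslant0$ this is at most $w^2r^2$. For $d<0$ it is at most $w^2(r^2+d^2)\leqslant w^2r^2+(m-aw)^2$. In every case~\eqref{Uthr} gives $U>0$ for $\mu>|w|$. Multiplying~\eqref{ef} by $\phi$ and integrating then excludes clouds.

\subsection{The reduced system}

We first solve~\eqref{ea}--\eqref{ek} with an unknown function $\lambda=\lambda(s)$ in~\eqref{ek}. This freedom is what allows the condition $y|_{\theta=0}=0$ to be imposed. In Section~\ref{scon} we show that $\lambda$ and $\tau$ vanish.

\paragraph{Function spaces.}
Fix $0<\gamma<1$. Let $\cC^j_c$ be the space of regular $F$ with $r^cF$ bounded in $C^{j,\gamma}$ in the variables $(s,\theta)$. By Taylor's formula, the maps
\begin{equation}\label{sing}
F\mapsto\coth s\,\partial_sF,\qquad F\mapsto\cot\theta\,\partial_\theta F,\qquad F\mapsto F/S\quad(\text{when }F|_{\theta=0}=0)
\end{equation}
are bounded from $\cC^{j+2}_c$ to $\cC^j_c$. We call them \emph{singular terms}; they cost two derivatives. Regular $C^{j,\gamma}$ functions are identified with rotationally invariant, equatorially symmetric $C^{j,\gamma}$ functions on $\mathbb R^{i+1}\times\mathbb S^{l+1}$. On this manifold
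\[
\mathcal D_{i,l}=\partial_s^2+i\coth s\,\partial_s+\partial_\theta^2+l\cot\theta\,\partial_\theta
\]
is elliptic with smooth coefficients (here $i$ and $l$ are positive integers).

We take $b,u,\hat\psi,\hat V,y\in\cC^2_{3/4}$, $\hat W\in\cC^2_{11/4}$ and $\lambda\in\cC^0_{3/4}$. For the scalar field, fix $0<\eta<\sqrt{\mu_0^2-w^2}$ and take $f\in e^{-\eta r}C^{2,\gamma}(\mathbb R^2\times\mathbb S^{2m+2})$. Its norm is computed in the metric $r^2(ds^2+d\Omega_{2m+2}^2)+r_+^2\tanh^2\!s\,d\Omega_1^2$, which has bounded geometry. Multiplication by elements of $\cC^0_0$ is bounded on $e^{-\eta r}C^{0,\gamma}$. Regular expressions quadratic in $(f,\nabla f)$, with polynomially growing coefficients, lie in every $\cC_c^0$.

\paragraph{The equations.}
Equations~\eqref{eD} are equivalent to
\begin{align}
\nabla\cdot\Big(\frac X\alpha\nabla V\Big)&=-G\cdot\nabla\frac\psi X+\frac\psi X(4D\cdot\nabla\psi+8pn)-2qn,\label{eV}\\
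\nabla\cdot G&=-4D\cdot\nabla\psi-8pn.\label{eW}
\end{align}
Insert~\eqref{unk} and~\eqref{sync}, and multiply each equation by the factor in the following table. The last column is the limit, as $s\to\infty$, of the linearization of the equation in its own unknown.
\[
\begin{array}{c|c|c|c|c}
\text{unknown}&\text{equation}&\text{factor}&\text{leading part}&\text{limit at infinity}\\\hline
b&\eqref{ea}&1/\alpha&\mathcal D_{2,2}&\partial_s^2+2\partial_s+\nabla^2_{\mathbb S^3}\\
u&\eqref{eX}&1/\alpha&\mathcal D_{1,1}&\partial_s^2+\partial_s+\nabla^2_{\mathbb S^2}\\
\hat\psi&\eqref{eH}&X/(\alpha S)&\mathcal D_{1,3}&\partial_s^2-\partial_s-2+\nabla^2_{\mathbb S^4}\\
\hat V&\eqref{eV}&\alpha/(X\tanh^2\!s)&\mathcal D_{3,1}&\partial_s^2+\partial_s+\nabla^2_{\mathbb S^2}\\
\hat W&\eqref{eW}&\alpha/(X^2\tanh^2\!s)&\mathcal D_{3,3}&\partial_s^2+3\partial_s+\nabla^2_{\mathbb S^4}\\
y&\eqref{ek}&1&\nabla^2&\nabla^2
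\end{array}
\]
The scalar equation, placed last in the list, becomes
\begin{equation}\label{ef2}
r^{-2}\Big\{\mathcal D_{1,2m+1}f+\nabla b\cdot\nabla f+\Big[m\cot\theta\,\partial_\theta b-m(m+1)+\frac{m^2}S-U\Big]f\Big\}=0,
\end{equation}
where
\[
U-\frac{m^2}S=\mu^2\Sigma e^{u+2y}+\frac1S\Big(\frac{\Sigma^2}\Xi e^{2y}p^2-m^2\Big)-\frac\Xi\Delta e^{2u+2y-2b}\varpi^2 .
\]

To see that these equations are well defined, note that $\Sigma^2=\Xi$ on the axis, and that
\[
\frac{\nabla W}{\tanh s},\qquad \frac E{\tanh s},\qquad \frac{\nabla\psi}{\sin\theta},\qquad \frac\psi X,\qquad \frac\varpi{\tanh^2\!s},\qquad \frac{\phi^2}S
\]
are smooth expressions in the unknowns and their first derivatives. The terms $1/S$ produced by $\log\sin\theta$ in~\eqref{eX} and~\eqref{ek} cancel. Apart from the leading parts, the only second derivatives or singular terms that remain are:
\begin{itemize}
\item $\cot\theta\,\partial_\theta b$ in the $u$ equation, and $\cot\theta\,\partial_\theta(b,u)$ in the $\hat\psi$ equation;
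\item $\coth s\,\partial_s(b,u,\hat\psi)$ in the $\hat V$ and $\hat W$ equations, and $\cot\theta\,\partial_\theta\hat V$ in the latter;
\item $\nabla^2u$ and $\cot\theta\,\partial_\theta u$ in the $y$ equation;
\item $\cot\theta\,\partial_\theta b$ and $y/S$ in the $f$ equation.
\end{itemize}
The system is therefore \emph{triangular}: in each equation, such terms involve only unknowns earlier in the list.

At infinity $\alpha=O(r)$, $X=O(r^2)$, $W=O(r^{-11/4})$ and $V,\psi=O(r^{-3/4})$. Since the seed is a solution, counting powers shows that each equation lies in the $C^{0,\gamma}$ space with the weight of its own unknown.

Finally, we treat $\Omega_H,\Phi_H,\mu^2$ as unknowns and add three equations: the prescribed values of $J_H$ and $Q_H$, and $\int\Sigma S^mf^2\rho\,ds\,d\theta=1$. The result is a smooth map between Banach spaces. It depends smoothly on $(\epsilon,J_H,Q_H,q)$, and is defined for both signs of $\epsilon$.

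\subsection{The linearized system}

At the seed we have $\epsilon=0$, and the linearization is block triangular, with blocks
\[
b,\qquad (u,\hat\psi,\hat V,\hat W,\Omega_H,\Phi_H),\qquad (y,\lambda),\qquad (f,\mu^2).
\]
We show that each diagonal block is invertible.

\paragraph{Fredholm property.}
Give $\mathbb R^{i+1}\times\mathbb S^{l+1}$ a metric with a cylindrical end, and conjugate the first five operators of the table by their weights. The zeroth order coefficients then tend to
\[
-\tfrac{15}{16},\qquad-\tfrac3{16},\qquad-\tfrac{11}{16},\qquad-\tfrac3{16},\qquad-\tfrac{11}{16}.
\]
For~\eqref{ef2}, in the metric chosen for $f$, the corresponding limit is $\eta^2+w^2-\mu_0^2<0$. On a manifold of bounded geometry, a uniformly elliptic operator whose zeroth order coefficient is bounded above by a negative constant is invertible from $C^{2,\gamma}$ to $C^{0,\gamma}$, by the maximum principle and Schauder estimates. Each of our operators differs from such an operator by a decaying zeroth order term, which is compact. Each is therefore Fredholm of index zero.

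In the second block, the entries above the diagonal have order at most one and no singular terms. Their coefficients decay relative to the weights, because the seed has $V,\psi=O(r^{-1})$ and $W=O(r^{-3})$. These entries are thus compact. Adding two unknowns and two equations does not change the index, so the second block also has index zero. It remains to examine kernels.

\paragraph{First block.}
A decaying solution of $\mathcal D_{2,2}b=0$ vanishes by the maximum principle.

\paragraph{Second block.}
Here we use linearized uniqueness~\cite{Robinson} in its harmonic map form~\cite{Mazur,Weinstein}. For $\phi=0$ and $\alpha=\rho$, write $D=\nabla^\perp\chi$ and $P=\nabla^\perp Y$. Regard $\rho$ and $\sigma\cosh s\cos\theta$ as cylindrical coordinates on $\mathbb R^3$. The field equations then say that $(X,Y,\psi,\chi)$ is a harmonic map from $\mathbb R^3\setminus\{\rho=0\}$ to the complex hyperbolic plane, with the negatively curved metric
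\[
\frac{dX^2+(dY-4\psi\,d\chi)^2}{4X^2}+\frac{d\psi^2+d\chi^2}X .
\]

Let primes denote an element of the kernel. The fields $D'$ and $P'$ are divergence free and have no flux through the axis. Since $Q_H'=J_H'=0$, they have no flux through any line of constant $s$ either. Their potentials $\chi'=\int_0^\theta D_s'\,d\theta$ and $Y'=\int_0^\theta P_s'\,d\theta$ therefore vanish at both $\theta=0$ and $\theta=\pi$. From $D_s'=O(r^{1/4}\sin\theta)$ and $P_s'=O(r^{1/4}\sin^3\theta)$ we get $\chi'=O(r^{1/4}S)$ and $Y'=O(r^{1/4}S^2)$.

The squared length of the resulting Jacobi field,
\[
\frac{u'^2}4+\frac{(Y'-4\psi\chi')^2}{4X^2}+\frac{\psi'^2+\chi'^2}X,
\]
is then bounded and $O(r^{-3/2})$. It is subharmonic off $\{\rho=0\}$, because the target is negatively curved. A line in $\mathbb R^3$ is removable for bounded subharmonic functions, so the maximum principle makes it vanish. Thus $u'=\psi'=0$ and $D'=G'=0$. It follows that $W'$ and $V'$ are constant, and they vanish by decay. In particular $\Omega_H'=\Phi_H'=0$.

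\paragraph{Third block.}
We must solve $\nabla^2y-\lambda(s)=F$ with $y|_{\theta=0}=0$. Let $\bar F(s)$ be the $\theta$-average of $F$. On $\pi$-periodic functions of zero average, the Green function of $\nabla^2$ decays as $e^{-2|s|}$. Hence $\nabla^2y_1=F-\bar F$ has a unique solution $y_1\in\cC^2_{3/4}$ of zero average. The unique solution of our problem is $y=y_1-y_1(s,0)$, $\lambda=-\bar F-\partial_s^2y_1(s,0)$.

\paragraph{Fourth block.}
For an element of the kernel, pairing the linearization of~\eqref{ef} with $\phi_0$ gives $(\mu^2)'\langle\Sigma\rangle=0$. Then $f'$ is a multiple of $f_0$, and the normalization gives $f'=0$.

\medskip
The implicit function theorem now yields a locally unique solution of the reduced system, smooth in $(\epsilon,J_H,Q_H,q)$. For $\epsilon=0$, uniqueness identifies it with the KN solution with the given $J_H$, $Q_H$ and $\sigma$. If all unknowns are locally $C^{j+2,\gamma}$, then elliptic regularity, applied in the order of the triangular list, shows that they are locally $C^{j+3,\gamma}$. (For $y$ one uses the formula just given.) Hence all unknowns are smooth.

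\subsection{The constraint}\label{scon}

The Maxwell and scalar equations hold, so $\cE_{ab}$ is divergence free. By~\eqref{ea} its $(s,\theta)$ block is trace free. By~\eqref{eX}, \eqref{eD} and~\eqref{ek}, the $(t,\varphi)$ block of $\sqrt{-\mathbf g}\,\cE^a{}_b$ is $\alpha\lambda$ times the identity. The Bianchi identity thus reduces to
\begin{equation}\label{bianchi}
\bar\partial\tau=\tfrac12\lambda(s)\,\partial\alpha .
\end{equation}

When~\eqref{unk} is inserted in~\eqref{tau}, the poles at $\sin\theta=0$ cancel. So $\tau$ extends smoothly to the cylinder $s\in\mathbb R$, $\theta\in\mathbb R/2\pi\mathbb Z$, where~\eqref{bianchi} holds by reflection and $\tau=O(\cosh s)$. On the axis,
\[
\tau=2\,\partial\alpha\;\partial\Big(y+\frac12\log\frac{\Sigma^2}\Xi\Big)=0,
\]
because the function in parentheses is regular and vanishes there.

Since $b$ is small, $|\partial\alpha|$ is comparable to $|\nabla\rho|=\sigma(\sinh^2\!s+S)^{1/2}\geqslant|\rho|$. Therefore $\omega\equiv\tau/\partial\alpha$ is bounded. It is smooth except at $z=0,i\pi$, and it vanishes on the rest of the axis. From~\eqref{bianchi} and~\eqref{ea},
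\[
\bar\partial\omega=\tfrac12\lambda(s)+\frac{\alpha U\phi^2}{\partial\alpha}\,\omega,\qquad \Big|\frac{\alpha U\phi^2}{\partial\alpha}\Big|\leqslant C\epsilon .
\]
As $\omega$ is bounded, this holds in the sense of distributions on the whole cylinder.

Let $\omega_0(s)$ be the $\theta$-average of $\omega$. Subtracting averages removes $\lambda$ from the equation. On bounded functions of zero average, $\bar\partial$ is injective and is inverted by convolution with the integrable kernel $[\coth(z/2)-\operatorname{sgn}s]/2\pi$. Hence
\[
\sup|\omega-\omega_0|\leqslant C'\epsilon\sup|\omega| .
\]
Evaluating at $\theta=0$, where $\omega=0$, gives the same bound for $\sup|\omega_0|$. For small $\epsilon$ this forces $\omega=0$. Thus $\tau=0$, and $\lambda=0$ by~\eqref{bianchi}. All the field equations hold.

\subsection{Horizon and asymptotics}

The fields are smooth on the axis, by parity and $y|_{\theta=0}=0$. At $s=0$ the constraint reads $\partial_\theta\partial_s\alpha=\partial_s\alpha\,\partial_\theta k$. So the surface gravity $\kappa=e^{-k}\partial_s\alpha|_{s=0}>0$ is constant. Introduce
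\[
T=s\sinh\kappa t,\qquad Z=s\cosh\kappa t,\qquad \tilde\varphi=\varphi-\Omega_Ht .
\]
Then $s^2$, $s^2dt$ and $ds^2-\kappa^2s^2dt^2$ are smooth in $(T,Z)$, and smooth regular functions are smooth in $s^2$. It follows that $\mathbf g$ and $A+\Phi_Hdt$ are smooth up to the bifurcate horizon $Z=|T|$. In this gauge~\eqref{sync} gives $\Psi=\phi\,e^{im\tilde\varphi}$, which is smooth as well.

At infinity, move every term except the limit operators of the table to the right hand side. The terms moved are quadratic in decaying quantities, or have an extra factor $1/r$, or contain $\phi$, or (in the $u$ equation) are linear in $\nabla b$. The source for $b$ lies in $\cC^0_{3/2}$, and the slowest decaying mode of its limit operator is $e^{-2s}$. Hence $b\in\cC^2_{3/2}$.

The sources for $u,\hat\psi,\hat V$ now lie in $\cC^0_{3/2}$, and that for $\hat W$ in $\cC^0_{7/2}$. Expand in spherical harmonics. The only homogeneous modes between the old and new weights are independent of $\theta$: they are $e^{-s}$ for $u,\hat\psi,\hat V$, and $e^{-3s}$ for $\hat W$. This proves~\eqref{asym}. The coefficients of these modes are bounded linear functionals of the unknowns and the sources, so they are smooth in the parameters. Theorem~\ref{t1} is proved. \qed

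\section{Gyromagnetic ratio}\label{s4}

\subsection{The magnetic moment near the existence line}

\begin{theorem}\label{t2}
Along the family of Theorem~\ref{t1}, with $J_H$, $Q_H$ and $q$ fixed at their seed values,
\begin{equation}\label{main}
\cM\mu_M-\cQ\cJ=-\epsilon\,\langle\cP\rangle+O(\epsilon^2),
\end{equation}
where $\cP$ is the following polynomial in $r$ and $\cos\theta$:
\begin{align}
\cP={}&Q\Big\{a\mu_0^2\big[r(r-M)\sin^2\theta+\Delta\cos^2\theta\big]+(m-2aw)K+\Big[2\sigma r_+w+qQ\Big(\frac{3M}2-r_+\Big)\Big]L\Big\}\nonumber\\
&-\frac{qM}2\Big\{(m-2aw)\Sigma+qQar(1+\cos^2\theta)\Big\}.\label{P}
\end{align}
\end{theorem}

\begin{proof}
We apply Green's identity to the hairy perturbation and to a source-free perturbation $\delta$ of the seed that tends to a uniform magnetic field. The backreaction of the cloud then never has to be computed.

\medskip\noindent\emph{Step 1: magnetizing the seed.}
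On the seed $A_t=-Qr/\Sigma$, and
\[
D=\nabla^\perp\chi,\qquad H+WD=\nabla^\perp\beta,\qquad \chi\nabla\beta-\psi\nabla A_t=\nabla\Gamma,
\]
where
\[
\chi=\frac{Q(r^2+a^2)\cos\theta}\Sigma,\qquad \beta=\frac{Qa\cos\theta}\Sigma,\qquad \Gamma=\frac{Q^2a(1+\cos^2\theta)}{2\Sigma}.
\]
The linearized Harrison transformation~\cite{Harrison,EW,GMP} is $\delta_B\alpha=\delta_Bk=0$ and
\begin{equation}\label{harr}
\begin{gathered}
\delta_BX=-2\psi X,\qquad \delta_BW=-2V,\qquad \delta_B\psi=\tfrac12(X-\psi^2+3\chi^2-3Q^2),\\
\delta_BV=3\Gamma-\tfrac32W(\psi^2+\chi^2-Q^2)=\frac{3Q^2a}{2\,\Xi}\big[2(r^2+a^2)-\Delta S\big].
\end{gathered}
\end{equation}
The last equality uses $\psi^2+\chi^2-Q^2=Q^2(a^2-r^2)S/\Sigma$. One finds $\delta_BE=\psi E-3\chi H^\perp+\frac12X\nabla W$, and from this
\begin{gather*}
\delta_BD=\tfrac12P-3\nabla^\perp(\psi\chi),\qquad \delta_BP=\nabla^\perp(2\chi^3-6Q^2\chi-6\psi^2\chi),\qquad \delta_BH=\psi H+\frac{\alpha\nabla X}{2X}-3\chi E^\perp,\\
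\delta_B(G\cdot\nabla W)=-4G\cdot E,\qquad \delta_B(H\cdot\nabla\psi+D\cdot E)=H\cdot\nabla X+G\cdot E .
\end{gather*}
These relations verify the linearizations of~\eqref{ea}--\eqref{eD} and~\eqref{ek} at $\phi=0$. The first two also give $\delta_BQ_H=2Ma$ and $\delta_BJ_H=-Q^3$. On the horizon, $\delta_B\Omega_H=-2\Phi_H$ and $\delta_B\Phi_H=3Q^2\Omega_H$.

\medskip\noindent\emph{Step 2: restoring the horizon data.}
Put $\nu=Qa/M$. Let $\delta_p$ be the variation of~\eqref{KN}, at fixed $(s,\theta)$, induced by
\[
\delta_pM=-Qa,\qquad \delta_pQ=-2Ma,\qquad \delta_pa=Q(a^2+Q^2)/M .
\]
It satisfies
\[
\delta_p(Ma)=Q^3,\qquad \delta_p\sigma=\nu\sigma,\qquad \delta_pr=\nu(r-2M),\qquad \delta_p(r_+^2+a^2)=0 .
\]
Let $\delta_t(\alpha,W,V)=-\nu(\alpha,W,V)$, which is a rescaling of time. The sum $\delta=\delta_B+\delta_p+\delta_t$ solves the linearized source-free equations, and
\begin{equation}\label{dprop}
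\delta\alpha=0,\qquad \delta k|_{s=0}=0,\qquad \delta J_H=\delta Q_H=0,\qquad \delta\Omega_H=-Q/M,\qquad \delta\Phi_H=-a .
\end{equation}
Moreover $\delta k=\delta\log X$ on the axis. We let $w$ vary according to~\eqref{sync}, so that $\delta w=-mQ/M-qa$, and keep $m,q,\mu$ fixed.

\medskip\noindent\emph{Step 3: Green's identity.}
Let a dot denote $\partial_\epsilon$ at the seed. The dotted fields obey the same linearized equations as $\delta$, but with sources coming from the last term of~\eqref{L}. The symplectic current of~\eqref{L} is
\begin{align*}
\mathbf j={}&2\,\delta k\,\nabla\dot\alpha-2\dot\alpha\nabla\delta k-(\delta\log X)(\alpha\nabla\log X)^{\textstyle\cdot}+\dot u\,\alpha\nabla\delta\log X\\
&+\delta W\,\dot P-\dot W\,\delta P+4(\delta V\,\dot D-\dot V\,\delta D)-4(\delta\psi\,\dot H-\dot\psi\,\delta H).
\end{align*}
Its divergence is the $\delta$-variation of $-4\alpha(|\nabla\phi_0|^2+U\phi_0^2)$ at fixed $\phi_0$ and $w$. Letting $\delta U$ include the variation of $w$, this reads
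\begin{equation}\label{green}
\nabla\cdot\mathbf j=-4\rho\,\phi_0^2\,\delta U-8\dot n\,\delta w .
\end{equation}

On the axis, $\mathbf j_\theta=2(\delta k-\delta\log X)\partial_\theta\dot\alpha=0$.

On the horizon, the first line of $\mathbf j_s$ vanishes by~\eqref{dprop}, and $\dot H=\delta H=0$. The factors $\delta W,\dot W,\delta V,\dot V$ are constant there, while $\dot P,\delta P,\dot D,\delta D$ have zero flux. So the horizon does not contribute.

At infinity, $\delta\log X=2\nu+O(1/r)$, $\delta\psi=\frac12r^2S+O(r)$ and $\delta H_s=r\sin\theta+O(1)$. Also $\delta k,\delta D,\delta P$ are bounded, and $\delta V,\delta W\to0$. Using~\eqref{asym},
\[
\mathbf j_s\longrightarrow4\nu\dot{\cM}\sin\theta+6\dot\mu_M\sin^3\theta .
\]
Integrating~\eqref{green} therefore gives
\[
\dot\mu_M+\nu\dot{\cM}+\dot N\delta w=-\tfrac12\langle\delta U\rangle .
\]
By~\eqref{split}, $\dot{\cJ}=m\dot N$ and $\dot{\cQ}=q\dot N$. The seed has $\mu_M=Qa$ and $\cJ=Ma$. Hence $M$ times the left hand side is $(\cM\mu_M-\cQ\cJ)^{\textstyle\cdot}$, and it remains to show that $M\delta U=2\cP$.

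\medskip\noindent\emph{Step 4: evaluating $\delta U$.}
The rescaling $\delta_t$ leaves $U$ unchanged. From the definition of $U$ and~\eqref{harr},
\begin{align*}
\delta_BU={}&2\mu_0^2QarS-q\Sigma p+\frac{\Sigma p}\Xi\big[4mQar+3qQ^2(r^2-a^2)\big]\\
&+\frac\varpi\Delta\Big\{3qQ^2a\big[2(r^2+a^2)-\Delta S\big]-4mQr(r^2+a^2)-2\,\Xi\,\delta_Bw\Big\}.
\end{align*}
On inserting~\eqref{U0}, the denominators $\Xi$ cancel:
\[
\delta_BU=2\mu_0^2QarS-qaSK+\big[3qQ^2-q(r^2+a^2)-2a\,\delta_Bw\big]L+\frac K\Delta\big[6qQ^2a-4mQr-2(r^2+a^2)\delta_Bw\big].
\]
Varying the first formula in~\eqref{U0} gives
\[
\delta_pU=2\nu\mu_0^2\big[r(r-2M)+(a^2+Q^2)\cos^2\theta\big]-2L\,\delta_p(aw)-\frac{2K}\Delta(\delta_pK-\nu K).
\]
Add the two, using $(\delta_B+\delta_p)w=\delta w+\nu w=-qa-Q(m-aw)/M$. The coefficient of $K/\Delta$ becomes $2[qa+Q(m-2aw)/M]\,\Delta$. In the coefficient of $L$, use $am=(r_+^2+a^2)w-qQr_+$. The result is
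\begin{align*}
\delta U={}&2\nu\mu_0^2\big[r(r-M)S+\Delta\cos^2\theta\big]+\Big[qa(1+\cos^2\theta)+\frac{2Q}M(m-2aw)\Big]K\\
&+\Big[q(a^2-r^2+3Q^2)+\frac{2Qr_+}M(2\sigma w-qQ)\Big]L .
\end{align*}
Finally,
\[
a(1+\cos^2\theta)K+(a^2-r^2)L=-(m-2aw)\Sigma-qQar(1+\cos^2\theta),
\]
which gives $M\delta U=2\cP$.
\end{proof}

\subsection{The ungauged scalar field model}

We measure the amount of hair by the normalized Noether charge $mN/\cJ$, as in~\cite{DHRR}.

\begin{theorem}\label{t3}
Let $q=0$. For every seed with $Q\neq0$ and every $m\geqslant1$, the family of Theorem~\ref{t2} satisfies
\begin{equation}\label{slope}
g=2-c\,\frac{mN}{\cJ}+O(N^2),\qquad 0<c<\frac{2r_+^2}{r_+^2+a^2}.
\end{equation}
In particular, $2-2mN/\cJ<g<2$ for sufficiently small $\epsilon>0$.
\end{theorem}

\begin{proof}
For $q=0$ we have $K=w(r^2-r_+^2)$, and $aw=ma^2/(r_+^2+a^2)<m/2$. So $K$, $L$ and $m-2aw$ are positive outside the horizon. Every term of
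\[
\frac{\cP}Q=a\mu_0^2\big[r(r-M)S+\Delta\cos^2\theta\big]+(m-2aw)K+2\sigma r_+wL
\]
is then positive. By~\eqref{U0},
\[
\dot N=\big\langle(r^2+a^2)K/\Delta+aL\big\rangle>0 .
\]
Equations~\eqref{gdef} and~\eqref{main} give the expansion~\eqref{slope}, with $c=2\langle\cP/Q\rangle/(m\dot N)>0$.

For the upper bound, note that $\Delta\leqslant r^2$, so the square bracket above is at most $\Sigma$. Multiplying~\eqref{ef} by $\phi_0$ and integrating gives $\mu_0^2\langle\Sigma\rangle<\langle K^2/\Delta\rangle$. Hence
\[
\langle\cP/Q\rangle<\Big\langle\frac K\Delta\big[aK+(m-2aw)\Delta\big]+2\sigma r_+wL\Big\rangle .
\]
Now $aK+(m-2aw)\Delta\leqslant(m-aw)(r^2+a^2)$ and $2\sigma r_+w\leqslant r_+^2w=a(m-aw)$. The right hand side is thus at most $(m-aw)\dot N$, and $(m-aw)/m=r_+^2/(r_+^2+a^2)$.
\end{proof}

\subsection{The gauged scalar field model}

\begin{theorem}\label{t4}
Fix real numbers $e\neq0$ and $g_*\neq2$, an integer $m\geqslant1$, and a Kerr BH with $0<a<M$. There is a one-parameter family of hairy BHs, bifurcating from this Kerr BH, all of which have $q/\mu=e$, $\cQ\cJ\neq0$ and $g=g_*$. If $g_*-2$ is positive and small enough, the horizon and the hair carry electric charges of the same sign.
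\end{theorem}

\begin{proof}
For $Q=0$, condition~\eqref{cond} holds for all $q$, and $\mu_0$ does not depend on $q$. Apply Theorem~\ref{t1} at $q_0=e\mu_0$, keeping $J_H=Ma$. Since $\partial_q\mu=0$ at the seed, the equation $q=e\,\mu(\epsilon,Q_H,q)$ determines $q$ as a smooth function of $(\epsilon,Q_H)$. By~\eqref{split} we may use $(\epsilon,\cQ)$ as the two remaining parameters.

The smooth function $\cM\mu_M-\cQ\cJ$ vanishes at $\epsilon=0$ for all $Q_H$ and $q$, since the solutions there are KN. On Kerr, $m-2aw=m\sigma/M$, so~\eqref{P} reduces to $\cP=-\frac12q_0m\sigma\Sigma$. With the normalization~\eqref{norm},
\begin{equation}\label{kerr}
\cM\mu_M-\cQ\cJ=\epsilon\Big[\frac{q_0m\sigma}2+O(\epsilon+|\cQ|)\Big].
\end{equation}

Consider the equation
\[
2(\cM\mu_M-\cQ\cJ)-(g_*-2)\,\cQ\cJ=0 .
\]
At $(\epsilon,\cQ)=(0,0)$ its derivative in $\cQ$ is $-(g_*-2)Ma\neq0$. It therefore has a smooth solution
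\[
\cQ(\epsilon)=\frac{q_0m\sigma}{(g_*-2)Ma}\,\epsilon+O(\epsilon^2).
\]
For small $\epsilon>0$ we have $\cQ\cJ\neq0$, and~\eqref{gdef} gives $g=g_*$.

The hair has charge $qN=q_0\dot N\epsilon+O(\epsilon^2)$, where $\dot N>0$ as in the previous proof. The horizon has charge $\cQ-qN$. Both have the sign of $q_0$ when $0<g_*-2<m\sigma/(Ma\dot N)$.
\end{proof}

Rescaling lengths sets $\mu=1$ along this family without changing $g$, so all these BHs solve the same theory. The last statement of the theorem shows that $g>2$ does not require a cancellation between opposite charges. Setting $\cQ=0$ in~\eqref{kerr} also produces hairy BHs with no net charge and a nonzero magnetic moment.

\section{Remarks}\label{s5}

We have proved that KN BHs with ungauged or gauged scalar hair exist, and have determined how their gyromagnetic ratio leaves the value $2$. The suppression reported in~\cite{DHRR} holds near the whole subextremal existence line when the field is ungauged. When it is gauged, $g$ has neither an upper nor a lower bound.

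A heuristic limit gives a check on~\eqref{P}. For a weakly bound cloud far from the BH, set $\mu_0\simeq w$ and keep only the terms of order $r^2$. Then~\eqref{main} becomes
\[
\cM\mu_M-\cQ\cJ\simeq N\Big[\frac{qM}{2w}(m-2aw)-Q(m-aw)\Big].
\]
The same expression results from adding to a KN BH a distant body with mass $wN$, charge $qN$, angular momentum $mN$ and the classical ratio $g=1$. For $q,Q>0$ it can be positive only if $qM/(\mu Q)>2$. The gauged BHs displayed in~\cite{DHRR} have $q/\mu=0.2$ and $\Phi_H=0.1$, so that $qM/(\mu Q)\simeq1$ on their existence line. This may explain why $g>2$ was not seen there, and it suggests searching at smaller $\Phi_H$.

Our construction is local. It does not reach the extremal or solitonic boundaries of the domain of existence, and the allowed size of $\epsilon$ depends on the seed. In particular, we have not proved that $g<2$ for ungauged hair far from the existence line; there the evidence remains the numerical work of~\cite{DHRR}.

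\end{document}
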